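\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\hG}{\widehat G}
\newcommand{\hu}{\hat u}
\newcommand{\Err}{\mathrm{Err}}

\title[Typical and averaged localization lengths]{Typical and averaged localization lengths differ for the Anderson model in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Anderson model on $\Z^d$ at an energy inside the spectrum where the fractional moments of the Green function decay exponentially. For $0<s<1$, the $L^s$ norm of $G(0,x)$ has an exact exponential rate of decay, given by a norm $\gamma_s$. We prove that $\gamma_s$ is strictly decreasing in $s$, in every direction and every dimension. Thus the Green function is almost surely exponentially smaller than each of its $L^s$ norms. We deduce that every eigenfunction is exponentially smaller than the averaged eigenfunction correlator, so that dynamical localization in expectation is strictly slower than the decay of the eigenfunctions. The proof inserts a rare favourable region between two independent pieces of the medium. It uses neither transfer matrices nor a positive path expansion.
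\end{abstract}
\maketitle

\section{Model and results}

\subsection{Introduction}

The localization length of a random Schr\"odinger operator can be measured in two ways. One may look at the decay of the Green function, or of an eigenfunction, in a typical sample. One may also average over the disorder first, as is done in the fractional moment method and in bounds on dynamical localization in expectation. The averaged length is at least the typical one.

We show that for the Anderson model the two lengths differ throughout the localized regime. The averages are therefore carried by samples of exponentially small probability.

\subsection{The Anderson model on $\Z^d$}

Let $d\ge1$ and let $\omega=(\omega_x)_{x\in\Z^d}$ be IID with density $\rho$. Set
\[
H=H_0+\omega,\qquad (H_0\psi)(x)=\sum_{y\sim x}\psi(y).
\]
Fix $E\in\R$. For finite $\Lambda\subset\Z^d$, let $H_\Lambda$ be the restriction of $H$ to $\Lambda$ and let $G_\Lambda=(H_\Lambda-E)^{-1}$, which exists a.s. We put $G_\Lambda(x,y)=0$ if $x$ or $y$ is not in $\Lambda$. Our assumptions are the following, with constants $C_0,c_0>0$.
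\begin{itemize}
\item[(H1)] $\rho(v)\le C_0(1+v^2)^{-1}$ for all $v$.
\item[(H2)] $\rho\ge c_0$ on an interval $J=[v_-,v_+]$ with $v_-<v_+$, and $v_--2d<E<v_++2d$.
\item[(H3)] For some $s_0\in(0,1)$, all finite $\Lambda$ and all $x,y$,
\[
\E|G_\Lambda(x,y)|^{s_0}\le C_0e^{-c_0|x-y|}.
\]
\end{itemize}
For uniform, Gaussian or Cauchy potentials, (H1) holds and (H2) says exactly that $E$ is in the interior of the almost sure spectrum. Condition (H3) is the criterion of Aizenman and Molchanov, and we take it as the definition of the localized regime. It holds at all energies for strong disorder, and at large $|E|$ for any disorder \cite{AM}.

Under (H3), the resolvent identity and the Borel--Cantelli lemma show that $G_{\Lambda\cap[-n,n]^d}(x,y)$ converges a.s.\ for every $\Lambda\subset\Z^d$. We call the limit $G_\Lambda(x,y)$, and write $G=G_{\Z^d}$.

\subsection{The averaged decay rates}

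For $s\in(0,1)$ set $u_s(x)=\E|G(0,x)|^s$.

\begin{proposition}\label{exist}
Assume {\rm(H1)} and {\rm(H3)}. For each $s\in(0,1)$ there is a norm $\gamma_s$ on $\R^d$ such that
\[
u_s(x)^{1/s}=e^{-\gamma_s(x)+o(|x|)}\qquad\text{as }|x|\to\infty .
\]
It is non-increasing in $s$. If {\rm(H3)} holds uniformly for $E$ in a compact interval, then $\gamma_s$ depends continuously on $E$ in that interval.
\end{proposition}

The typical rate is the Lyapunov exponent $\gamma_0(x)=-\lim_n\frac1n\E\log|G(0,nx)|$. This limit exists for $x\in\Z^d$ by the subadditivity in Lemma \ref{few}(i) below. Jensen's inequality gives $\gamma_0\ge\gamma_s$, and the question is whether equality can hold.

\subsection{Main results}

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)}. For every $x\ne0$, the function $s\mapsto\gamma_s(x)$ is strictly decreasing on $(0,1)$. In particular $\gamma_0(x)>\gamma_s(x)$ for $x\in\Z^d\setminus\{0\}$. Moreover, for each $s\in(0,1)$ there is $\delta>0$ such that a.s., for all but finitely many $x$,
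\begin{equation}\label{gap}
|G(0,x)|\le e^{-\delta|x|}\big(\E|G(0,x)|^s\big)^{1/s}.
\end{equation}
\end{theorem}

Let $I$ be a compact interval of positive length on which (H2) and (H3) hold uniformly. The spectrum in $I$ is then a.s.\ pure point. With $(E_j,\psi_j)$ denoting the eigenvalues and normalized eigenfunctions, the averaged correlator is
\[
Q_I(x)=\E\sum_{j:\,E_j\in I}|\psi_j(0)\psi_j(x)| .
\]

\begin{theorem}\label{eig}
Assume {\rm(H1)} and let $I$ be as above. There is a non-random $\delta>0$ such that a.s.\ every eigenfunction $\psi$ with eigenvalue in $I$ satisfies
\[
|\psi(x)|\le e^{-\delta|x|}\,Q_I(x)\qquad\text{for all but finitely many }x .
\]
\end{theorem}

\subsection{Comparison with earlier work and with predictions in physics}

Exponential decay of $Q_I$ follows from fractional moment bounds, see \cite{ASFH,AW}. Its rate is the energy-localized version of the exponential decay rate in expectation of Jitomirskaya and Kr\"uger \cite{JK}. Jitomirskaya, Kr\"uger and Liu \cite{JKL} proved that this rate equals the Lyapunov exponent for the supercritical almost Mathieu operator with Diophantine frequency. They asked how the two are related for the Anderson model. Macera \cite{Ma} showed that they differ in dimension one at large disorder. Theorem \ref{eig} gives strict inequality in every dimension, on every compact interval of localized energies inside the spectrum. We know of no earlier result of this kind for $d\ge2$.

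In physics, the localized phase is compared with a directed polymer at strong disorder \cite{SOP,MG,IGGLM}. The comparison predicts that $\log|G(0,x)|$ has growing fluctuations and that its moments of different orders have different rates. Theorem \ref{main} confirms the second prediction. Our proof gives no estimate on the size of the gap, and no fluctuation exponent.

Some condition like (H2) is needed. Below the spectrum, $|G|$ is the Green function of a killed random walk in a random potential. For that model, quenched and annealed rates coincide at weak disorder when $d\ge4$ \cite{Fl,Zy}.

\section{Existence of the decay rates and a priori bounds}\label{sec2}

This section uses only (H1) and (H3). We write $\E_A$ for the expectation over the potential in a finite set $A$, all other variables being fixed.

Constants $C,c>0$ may change from line to line. They depend only on $d$, the constants in the assumptions, a bound on $|E|$, and compact ranges for $s\in(0,1)$ and for a parameter $m\in(0,\infty)$ introduced below. We also use an auxiliary exponent $s'\in(s,1)$, and primed constants $C',c'$ may depend on $s$ and $s'$.

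We recall the standard facts that we need, see \cite{AM,ASFH,AW}. They pass from finite to infinite $\Lambda$ by taking limits. For $s\in(0,1)$,
\begin{equation}\label{apriori}
\E_{\{x,y\}}|G_\Lambda(x,y)|^s\le C,\qquad \E|G_\Lambda(x,y)|^s\le Ce^{-c|x-y|}.
\end{equation}
The second bound follows from the first and (H3) by H\"older's inequality. For $x\in\Lambda'\subset\Lambda$,
\begin{equation}\label{resolvent}
G_\Lambda(x,y)=G_{\Lambda'}(x,y)-\sum_{v\in\Lambda',\ v'\in\Lambda\setminus\Lambda',\ v\sim v'}G_{\Lambda'}(x,v)G_\Lambda(v',y).
\end{equation}
For $z\in\Lambda$,
\begin{equation}\label{rankone}
G_\Lambda(z,z)=\frac1{\omega_z-\Sigma_z},\qquad
G_\Lambda(x,y)=G_{\Lambda\setminus z}(x,y)+\frac{g_z(x)g_z(y)}{\omega_z-\Sigma_z}.
\end{equation}
Here $g_z(x)=G_\Lambda(z,x)/G_\Lambda(z,z)$ and $\Sigma_z=E+\sum_{w,w'\sim z}G_{\Lambda\setminus z}(w,w')$ are real and do not depend on $\omega_z$.

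Finally, let $G,G'$ be the Green functions of two potentials, each with the law of $\omega$, which agree on a set $W$ containing $a$ and $b$. Green's identity on $W$ gives
\begin{equation}\label{green}
|G(a,b)-G'(a,b)|\le\sum_{(v,v')}|G(a,v)|\,|G'(v',b)|,
\end{equation}
where the sum is over ordered pairs of neighbours exactly one of which is in $W$.

\subsection{Averaging over a few sites}

Let $A(y,y')$ be the set of sites within graph distance $2$ of a chosen shortest path from $y$ to $y'$. It has at most $C(1+|y-y'|)$ elements.

\begin{lemma}\label{few}
Let $A$ be finite.
\begin{itemize}
\item[(i)] If $y\in A$, then
\[
\E_A\log|G(x,x')|\ge\E_A\log|G(x,y)|+\E_A\log|G(y,x')|-C.
\]
\item[(ii)] If $A\supset A(y,y')$, then $\E_A\log|G(y,y')|\ge-C(1+|y-y'|)$.
\item[(iii)] Let $f=|G_\Lambda(x,y)|$ with $x,y$ in the same component of $\Lambda$. Then $\log f$ is integrable, and for $|q|<1$,
\[
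\E_Af^q\le C^{|A|}\exp(q\,\E_A\log f).
\]
The constant is uniform for $q$ in compact subsets of $(-1,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
For a real M\"obius function $f(v)=(a_1v+a_2)/(a_3v+a_4)$, set $\kappa(f)=|(a_1,a_2)|/|(a_3,a_4)|$. With $v=\tan\alpha$ we have $|f|=\kappa(f)|\sin(\alpha-\alpha_1)/\sin(\alpha-\alpha_2)|$ for some $\alpha_1,\alpha_2$. Assumption (H1) says that $\alpha$ has a bounded density. Hence, if $\kappa(f)>0$,
\begin{equation}\label{mob}
\big|\E\log|f|-\log\kappa(f)\big|\le C,\qquad \E|f|^q\le C\kappa(f)^q .
\end{equation}
By \eqref{rankone}, $G_\Lambda(x,x')$ is such a function of $\omega_z$. Its numerator has slope $G_{\Lambda\setminus z}(x,x')$ and takes the value $g_z(x)g_z(x')$ at $\Sigma_z$. Writing $\langle\Sigma\rangle=(1+\Sigma^2)^{1/2}$, we get
\begin{equation}\label{kappa}
\kappa(G_\Lambda(x,x'))\ge\max\left(\frac{|g_z(x)g_z(x')|}{\langle\Sigma_z\rangle^2},\ \frac{|G_{\Lambda\setminus z}(x,x')|}{\langle\Sigma_z\rangle}\right).
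\end{equation}
The first term equals $\kappa(G_\Lambda(x,z))\kappa(G_\Lambda(z,x'))$. This proves (i), in any $\Lambda$.

For (ii), note that \eqref{apriori} gives $\E_A\log\langle\Sigma_z\rangle\le C$ whenever $A$ contains the neighbours of $z$. This settles the case $y=y'$. If $y\sim y'$, remove the other neighbours of $y$ and $y'$ one at a time. By the second term in \eqref{kappa}, each removal raises $\E_A\log|G(y,y')|$ by at most $C$. What remains is $|(\omega_y-E)(\omega_{y'}-E)-1|^{-1}$, whose logarithm has mean at least $-C$. The general case follows from (i) along a path.

The same argument along a path in $\Lambda$ gives the integrability in (iii). For $|A|=1$ the inequality in (iii) follows from \eqref{mob}. For $A=A'\cup\{z\}$, induction and the generalized H\"older inequality give
\[
\E_Af^q\le C^{|A'|}\,\E_z\exp(\E_{A'}\log f^q)\le C^{|A'|}\exp(\E_{A'}\log\E_zf^q)\le C^{|A|}\exp(q\,\E_A\log f).\qedhere
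\]
\end{proof}

Take $A=A(y,y')$ and apply Jensen's inequality, then (i) and (ii), then (iii). This gives $u_s(y')\ge e^{-C(1+|y-y'|)}u_s(y)$, and so
\begin{equation}\label{lip}
|\log u_s(y)-\log u_s(y')|\le C|y-y'| .
\end{equation}

Let $\omega^1,\dots,\omega^k$ be independent copies of $\omega$. A \emph{patchwork} is a potential $z\mapsto\omega^{i(z)}_z$ with $i(\cdot)$ non-random. It has the law of $\omega$. A \emph{weight} is a product $\Phi=\prod_iX_i^s$, where $X_i$ is a constant multiple of $|G_{\Lambda_i}(x_i,y_i)|$ computed with $\omega^i$. We call $\E[\Phi;\mathcal B]$ the \emph{mass} of an event $\mathcal B$, and we put $\|\Phi\|'=(\E\Phi^{s'/s})^{s/s'}$.

By \eqref{apriori} we can fix $\nu>0$ such that
\begin{equation}\label{rare}
\Prob\big(|G_\Lambda(x,y)|>e^{-\nu|x-y|}\big)\le Ce^{-\nu|x-y|}.
\end{equation}
Given $L\ge2$, set $\varphi(z)=\min(1,e^{-\nu(|z|-L)})$. Then $\sum_z\varphi(z)^s\le CL^d$.

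\begin{lemma}\label{weights}
Let $\Phi$ be a weight. Below, $\E_A$ and the Green functions refer to a given patchwork.
\begin{itemize}
\item[(a)] If $\E_A\mathbf 1_{\mathcal B}\le\delta$ a.s., then $\mathcal B$ has mass at most $C^{|A|}\delta^c\,\E\Phi$.
\item[(b)] For $T\ge1$ and $y\in\Lambda$, the event that $|G_\Lambda(z,y)|>T\varphi(z-y)$ for some $z$ has mass at most $CL^dT^{-c}\,\E\Phi+C'e^{-c'L}\|\Phi\|'$.
\item[(c)] Let $D\ge1$ and $|y-y'|\le C_1D$. For all $x,x'$, outside an event of mass at most $e^{-D}\E\Phi$,
\[
|G(x,x')|\ge e^{-CD}|G(x,y)|\,|G(y',x')| .
\]
Here $C$ also depends on $C_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Each variable $\omega^i_z$ appears in only one factor of $\Phi$. With $\bar s=(1+s)/2$, Lemma \ref{few}(iii) therefore gives
\[
(\E_A\Phi^{\bar s/s})^{s/\bar s}\le C^{|A|}\exp(\E_A\log\Phi)\le C^{|A|}\E_A\Phi .
\]
H\"older's inequality yields (a).

For (b), treat each $z$ with $|z-y|\le L$ by (a), with $A=\{z,y\}$ and $\delta=CT^{-1/2}$. By \eqref{rare}, the remaining $z$ give an event of probability at most $Ce^{-cL}$, to which we apply H\"older's inequality.

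For (c), take $A=A(y,y')$. By Lemma \ref{few}(i) and (ii),
\[
\E_A\log|G(x,x')|\ge\E_A\log|G(x,y)|+\E_A\log|G(y',x')|-CD.
\]
By Lemma \ref{few}(iii) with $q=\pm1/2$, each of the three logarithms is within $r$ of its $\E_A$-mean, except with conditional probability $2C^{|A|}e^{-r/2}$. Take $r$ to be a large multiple of $D$ and use (a).
\end{proof}

\subsection{Gluing independent pieces}

Fix a unit vector $\theta$ and $m>0$. All constants are uniform in $\theta$. Set
\[
\hG_\Lambda(x,y)=e^{m\theta\cdot(y-x)}|G_\Lambda(x,y)|,\qquad
\hu_s(y)=\E\,\hG(0,y)^s,\qquad \bar u=\hu_s*\varphi^s*\varphi^s\ge\hu_s .
\]
From \eqref{apriori},
\begin{equation}\label{crude}
\E\,\hG_\Lambda(0,y)^s\le Ce^{sm\theta\cdot y-c|y|}.
\end{equation}

Let $2\le k\le d+2$ and $D\ge2$, and let $y_1,\dots,y_k\in\Z^d$ satisfy $\theta\cdot y_i\ge0$. Let $z_D$ be a lattice point nearest to $(2D+\sqrt d)\theta$, so that $\theta\cdot z_D\ge2D$. Define
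\[
a_1=0,\qquad b_i=a_i+y_i,\qquad a_{i+1}=b_i+z_D .
\]
Put $r_i=\theta\cdot b_i+D$ for $1\le i<k$, with $r_0=-\infty$ and $r_k=+\infty$. Let $\omega$ be the patchwork equal to $\omega^i$ on $\{r_{i-1}\le\theta\cdot z<r_i\}$. Write $G^i$ for the Green function of $\omega^i$, and set $X_i=\hG^i(a_i,b_i)$ and $\Phi=\prod_iX_i^s$.

\begin{proposition}\label{glue}
There is an event $\mathcal G$ on which
\[
\hG(a_i,b_i)\ge X_i/2\ \text{ for all }i,\qquad \hG(0,b_k)\ge e^{-CD}\prod_iX_i,
\]
and whose complement has mass at most
\[
\Err=CL^de^{-cD}\prod_i\bar u(y_i)+C'e^{-c'L}\prod_i\hu_{s'}(y_i)^{s/s'} .
\]
\end{proposition}

\begin{proof}
Fix $i$. Let $F$ be the Green function of the patchwork equal to $\omega^i$ on $\{\theta\cdot z<r_i\}$ and to $\omega$ elsewhere. This patchwork agrees with $\omega$ on $\{\theta\cdot z\ge r_{i-1}\}$. Take $T=e^{mD/2}$. By Lemma \ref{weights}(b), after discarding an event of mass $\Err$ we have
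\[
|G(a_i,z)|\le T\varphi(z-a_i),\qquad |F(z,b_i)|\le T\varphi(z-b_i)\qquad\text{for all }z .
\]
Apply \eqref{green} to $G^i$ and $F$ on $\{\theta\cdot z<r_i\}$. A boundary site $w$ has $\theta\cdot(b_i-w)\le1-D$. So for all $v$ with $\theta\cdot v<r_i$,
\[
|\widehat F(v,b_i)-\hG^i(v,b_i)|\le Ce^{-mD/2}\sum_w\hG^i(v,w)\varphi(w-b_i).
\]
In the same way, \eqref{green} for $G$ and $F$ on $\{\theta\cdot z\ge r_{i-1}\}$ gives
\[
|\hG(a_i,b_i)-\widehat F(a_i,b_i)|\le Ce^{-mD/2}\sum_{v:\,|\theta\cdot v-r_{i-1}|\le1}\varphi(v-a_i)\widehat F(v,b_i).
\]
For $i=k$ the first difference vanishes, and for $i=1$ the second one does. The sites $v$ in the last sum satisfy $\theta\cdot v<r_i$, so we can combine the two bounds:
\[
|\hG(a_i,b_i)-X_i|\le U_i:=Ce^{-mD/2}\sum_{v,w}\varphi(v-a_i)\hG^i(v,w)\varphi(w-b_i).
\]
The variable $U_i$ depends only on $\omega^i$. Since $t\mapsto t^s$ is subadditive, $\E U_i^s\le Ce^{-smD/2}\bar u(y_i)$. Therefore
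\[
\E[\Phi;\,U_i>X_i/2]\le2\,\E U_i^s\prod_{j\ne i}\hu_s(y_j)\le\Err .
\]
This gives the first claim. For the second, Lemma \ref{weights}(c) shows that $|G(0,b_{i+1})|\ge e^{-CD}|G(0,b_i)||G(a_{i+1},b_{i+1})|$ for each $i<k$, outside mass $e^{-D}\E\Phi$. Adding the discarded masses only changes the constants in $\Err$.
\end{proof}

\subsection{A polynomial upper bound}

Let $\mathcal K_s$ be the closure of the convex set
\[
\Big\{h\in\R^d:\ \sup_y u_s(y)e^{s\,h\cdot y}<\infty\Big\}.
\]
It is symmetric. By \eqref{apriori} and \eqref{lip} it lies between the balls of radii $c$ and $C$ about the origin. By Jensen's inequality it shrinks as $s$ grows. Define
\[
m_s(\theta)=\max\{m:\ m\theta\in\mathcal K_s\},\qquad \gamma_s(x)=\max_{h\in\mathcal K_s}h\cdot x .
\]
Then $\gamma_s$ is a norm, non-increasing in $s$.

\begin{lemma}\label{upper}
For $m=m_s(\theta)$ we have $\hu_s(y)\le C(1+|y|)^C$ for all $y$.
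\end{lemma}

\begin{proof}
Write $m_s=m_s(\theta)$. For $m\in[m_s/2,m_s)$, the number $M=M(m)=\sup_y\hu_s(y)$ is finite. Suppose that $M\ge M_0$, a large constant, and pick $y$ with $\hu_s(y)\ge M/2$. By \eqref{crude}, $\theta\cdot y\ge c|y|$.

Apply Proposition \ref{glue} with $k=2$, $y_1=y_2=y$ and $s'=(1+s)/2$. We have $\bar u\le CL^{2d}M$ and $\hu_{s'}(y)\le Ce^{C|y|}$. Taking $L=C(2+|y|)$ and $D=C\log L$ makes $\Err\le M^2/8$. Hence
\[
M\ge\hu_s(b_2)\ge L^{-C}M^2/8 .
\]
It follows that $\theta\cdot y\ge M^c$, and thus that $M(m+CM^{-c})\ge2M$.

We can repeat this doubling as long as the tilt stays below $m_s$. The increments have total sum at most $CM^{-c}$, while $M(\cdot)$ is finite below $m_s$. So $m_s-m\le CM^{-c}$. We have shown that $M(m)\le C(m_s-m)^{-C}$. For a given $y$, use this with $m_s-m=\min(m_s/2,(1+|y|)^{-1})$.
\end{proof}

\subsection{Lower bounds by cutting}

Take $m=m_s(\theta)$ and set $S(n)=\sum_{n\le\theta\cdot y<n+1}\hu_s(y)$. The next lemma is a finite-size criterion of the type found in \cite{Si80,ASFH}. The point of (ii) is that no power of $n$ is lost.

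\begin{lemma}\label{lower}
{\rm(i)} We have $n^{-C}\le S(n)\le n^C$ for $n\ge C$.

{\rm(ii)} If $m_{s'}(\theta)=m_s(\theta)$ for some $s'\in(s,1)$, then $S(n)\ge n^{-o(1)}$.
\end{lemma}

\begin{proof}
The upper bound follows from Lemma \ref{upper} for $|y|\le Cn$, and from \eqref{crude} for the other $y$. For the lower bounds, take $s'=(1+s)/2$ in case (i).

\emph{Half-spaces.} Let $u^\partial_s(y)$ be the supremum of $\E\,\hG_P(0,y)^s$ over the half-spaces $P=\{\theta\cdot z<r\}$ or $\{\theta\cdot z\le r\}$ that contain $0$ and $y$ and have $r\le\theta\cdot y+1$. It is $0$ if there is no such $P$. Suppose that $|G_P(z,y)|\le T\varphi(z-y)$ for all $z$. Then \eqref{resolvent} gives
\[
\hG_P(0,y)\le CT\sum_{w:\,|\theta\cdot(w-y)|\le2}\varphi(w-y)\hG(0,w).
\]
Apply Lemma \ref{weights}(b) with $\Phi=\hG_P(0,y)^s$ and $T=L^C$, so that its first term is at most $\E\Phi/2$. We get
\begin{equation}\label{half}
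u_s^\partial(y)\le L^C\sum_{w:\,|\theta\cdot(w-y)|\le2}\varphi(w-y)^s\hu_s(w)+C'e^{-c'L}u^\partial_{s'}(y)^{s/s'} .
\end{equation}
Define
\[
S^\partial(n)=\sum_{|\theta\cdot y-n|\le2}u_s^\partial(y),\qquad
\Gamma(n)=1+\sum_{|\theta\cdot y-n|\le2}u_{s'}^\partial(y)^{s/s'} .
\]
By \eqref{lip}, $S(n\pm1)\le CS(n)$. Summing \eqref{half} therefore gives
\begin{equation}\label{half2}
S^\partial(n)\le L^CS(n)+C'e^{-c'L}\Gamma(n).
\end{equation}
By \eqref{crude} we always have $\Gamma(n)\le C'e^{C'n}$. In case (ii), Lemma \ref{upper} also applies at the exponent $s'$. Then \eqref{half}, used with the exponents $s'$ and $(1+s')/2$ and with $L=C'(2+|y|)$, bounds $u^\partial_{s'}(y)$ by a polynomial in $|y|$. With \eqref{crude} for $|y|\ge C'n$, this gives $\Gamma(n)\le n^{C'}$.

\emph{The cut.} Let $n,n'\ge2$ and $\theta\cdot x\in[n+n',n+n'+1)$. No edge joins $P=\{\theta\cdot z<n\}$ to $P'=\{\theta\cdot z\ge n+1\}$. Two applications of \eqref{resolvent} give
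\[
\hG(0,x)\le C\sum_{v\sim v',\ w\sim w'}\hG_P(0,v)\,|G(v',w')|\,\hG_{P'}(w,x),
\]
where $v\in P$, $w\in P'$ and $v',w'\notin P\cup P'$. The outer factors are independent. By the reflection $z\mapsto x-z$, their $s$-th moments are at most $u_s^\partial(v)$ and $u_s^\partial(x-w)$, and likewise for $s'$. Given the outer factors, the middle one has bounded moments of orders $s$ and $s'$, by \eqref{apriori}.

For $|v'-w'|>L$, we separate the event in \eqref{rare} and use H\"older's inequality on it. The $s$-th moment of a term is thus at most
\[
C\varphi(v-w)^su_s^\partial(v)u_s^\partial(x-w)
+C'\mathbf 1_{\{|v'-w'|>L\}}e^{-c'|v-w|}\big(u_{s'}^\partial(v)u_{s'}^\partial(x-w)\big)^{s/s'} .
\]
Sum over $x$, then $w$, then $v$, and use \eqref{half2} and the upper bound on $S$. For every $L\ge2$ we obtain
\begin{equation}\label{submult}
S(n+n')\le L^CS(n)S(n')+C'e^{-c'L}(n+n')^C\,\Gamma(n)\Gamma(n').
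\end{equation}

\emph{Proof of {\rm(i)}.} Take $L=C(n+n')$. Then $F(n)=S(n)+e^{-n/2}$ satisfies
\[
F(n+n')\le(n+n')^{C_1}F(n)F(n')
\]
for some constant $C_1$. So $f(n)=(4n)^{C_1}F(n)$ satisfies $f(2n)\le f(n)^2$.

Suppose that $f(n_0)<1$ for some $n_0\ge2$. Then $F$ decays exponentially along the sequence $2^jn_0$. Any large $n$ can be written as $2^jn_0+n'$ with $2^jn_0\in(n/4,n/2]$, and $F(n')$ is polynomially bounded. Hence $F$ decays exponentially along all integers. Then $(m+\delta)\theta\in\mathcal K_s$ for some $\delta>0$, contrary to $m=m_s(\theta)$. So $f\ge1$, which proves (i).

\emph{Proof of {\rm(ii)}.} By (i), $\alpha=\liminf\log S(n)/\log n$ is finite. Take $n'=n$ and $L=(\log n)^2$ in \eqref{submult}. The last term is then smaller than any power of $n$. Along a sequence realizing the $\liminf$ we get $\alpha\le2\alpha$, so $\alpha\ge0$.
\end{proof}

\subsection{Proof of Proposition \ref{exist}}

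Lemma \ref{upper}, with the best choice of $\theta$, gives
\begin{equation}\label{up}
u_s(y)\le C(1+|y|)^Ce^{-s\gamma_s(y)}.
\end{equation}
Write $[\cdot]$ for a nearest lattice point. Call $\xi$ \emph{good} if $\gamma_s(\xi)=1$ and $\log u_s([t\xi])=-st+o(t)$ as $t\to\infty$. By \eqref{lip} the good set is closed, and it suffices to show that every $\xi$ with $\gamma_s(\xi)=1$ is good.

Let $\xi$ be an exposed point of the unit ball of $\gamma_s$, exposed by $h=m_s(\theta)\theta$. Lemma \ref{lower}(i) and \eqref{crude} give points $y_n$ with $\theta\cdot y_n\in[n,n+1)$, $|y_n|\le Cn$ and $\hu_s(y_n)\ge n^{-C}$. By \eqref{up}, $\gamma_s(y_n)\le h\cdot y_n+C\log n$. Hence $y_n/(h\cdot y_n)\to\xi$, and $\xi$ is good by \eqref{lip}. Extreme points are limits of exposed points \cite[Theorem 18.6]{Ro}, so they are good too.

For a general $\xi$, choose $h=m_s(\theta)\theta$ with $h\cdot\xi=1$. Write $\xi=\sum_{i\le k}\lambda_i\xi_i$ as a convex combination of $k\le d$ extreme points with $h\cdot\xi_i=1$ and $\lambda_i>0$. We may assume $k\ge2$. Fix a small $\delta>0$. For large $t$, the points $y_i=[t\lambda_i\xi_i]$ have $\hu_s(y_i)\ge e^{-\delta t}$. Apply Proposition \ref{glue} with $L=Ct$ and $D=C\delta t$. Since $\bar u(y_i)\le t^C$, we have $\Err\le\E\Phi/2$, and so $\hu_s(b_k)\ge e^{-C\delta t}$. As $|b_k-t\xi|\le C\delta t$ and $\delta$ is arbitrary, $\xi$ is good.

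It remains to prove continuity in $E$. By Lemma \ref{lower}(i), uniformly in $E$,
\[
m_s(\theta)=-\frac1{sn}\log\sum_{n\le\theta\cdot y<n+1}u_s(y)+O\Big(\frac{\log n}n\Big).
\]
For finite $\Lambda$, $\E|G_\Lambda(0,y)|^s$ is continuous in $E$ by uniform integrability. By \eqref{apriori} and \eqref{resolvent}, both the infinite-volume limit and the sum over $y$ converge uniformly in $E$. So $m_s(\theta)$ is continuous in $E$ for each $\theta$. The bodies $\mathcal K_s$ are convex and lie between two fixed balls, so $\mathcal K_s$ and $\gamma_s$ are continuous as well. \qed

\section{Proof of the main result: Theorem \ref{main}}\label{sec3}

We shall prove that, for each $\theta$,
\begin{equation}\label{goal}
s\mapsto m_s(\theta)\ \text{ is strictly decreasing on }(0,1).
\end{equation}
This puts $\mathcal K_{s'}$ in the interior of $\mathcal K_s$ for $s<s'$, so that $\gamma_s(x)>\gamma_{s'}(x)$ for $x\ne0$. The bound \eqref{gap} then follows from Markov's inequality at the exponent $s/2$, the Borel--Cantelli lemma and Proposition \ref{exist}.

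\subsection{About the proof}

Suppose that $m_s(\theta)$ is constant on an interval, and let $s_c$ be the right end of the largest such interval. For $p$ slightly above $s_c$ there are local configurations of probability $e^{-pt}$ which multiply the Green function by $e^t$. For $s$ slightly below $s_c$, inserting one of them changes the $s$-th moment only by the factor $e^{-(p-s)t}$.

Over a distance $R$ there are about $R$ places at which to insert it. If $t=K\log R$ with $K$ a large constant, the configuration is so rare that the place can be recognized afterwards, and the contributions add up. The net factor is $R^{1-(p-s)K}$, which is large when $p-s$ is small. This is a contradiction. When $s_c=1$, a resonance at one site serves as the local configuration.

Comparing moments through local events that are rare under $\Prob$ but frequent under a weighted measure is the principle of the change of measure proofs in \cite{GLT,La}. Junk \cite{Ju} used rare favourable regions to constrain the critical moment exponent of a directed polymer. In those models the partition function is a sum of positive terms. Here the terms have signs, so changing the medium in one place can cause cancellation. Proposition \ref{glue} controls this at a cost which is a small power of $R$.

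\subsection{The susceptibility and the number of marks}

Assume that \eqref{goal} fails, so that $m_{s_1}(\theta)=m_{s_2}(\theta)=m_*$ for some $s_1<s_2$. Set
\[
s_c=\sup\{s<1:\ m_s(\theta)=m_*\}\in(s_1,1],\qquad K=(2d+3)/s_1 .
\]
We shall fix $s\in[s_1,s_c)$ and then $s'\in(s,s_c)$. Given a large $R$, put
\[
m=m_*-1/R,\qquad L=(\log R)^2,\qquad t=K\log R .
\]
All $o(1)$ terms refer to $R\to\infty$.

Let $\sigma\in\{s,s'\}$. Use Lemma \ref{upper} when $\theta\cdot y\ge c|y|$, and \eqref{crude} otherwise. This gives
\begin{equation}\label{sub}
\hu_\sigma(y)\le C'(1+|y|)^{C'},\qquad \hu_\sigma(y)\le R^{C'}e^{-c'|y|/R}.
\end{equation}
Thus $\chi=\sum_y\hu_s(y)$ is finite. Summing Lemma \ref{lower}(ii) over $R/2\le n\le R-1$ gives
\begin{equation}\label{chi}
\chi\ge R^{1-o(1)} .
\end{equation}
Let $Y=\{y:\ \theta\cdot y\ge0,\ |y|\le R^2\}$. By \eqref{crude} and \eqref{sub}, the sum of $\hu_s$ outside $Y$ is bounded. So for large $R$,
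\begin{equation}\label{sums}
\sum_{y\in Y}\hu_s(y)\ge\frac\chi2,\qquad \sum_y\bar u(y)\le CL^{2d}\chi,\qquad \sum_y\hu_{s'}(y)^{s/s'}\le R^{C'} .
\end{equation}

Let $\zeta\in\Z^d$ satisfy $|\zeta|=O(\log R)$. We say that a site $a$ is \emph{marked} if $\hG(a,a+\zeta)>e^t/4$. Let $N$ be the number of marked sites with $|a|\le2R^2$.

\begin{lemma}\label{marks}
We have $\sum_x\E[\hG(0,x)^sN]\le R^{o(1)}\chi$.
\end{lemma}

\begin{proof}
Let $\Lambda_a$ be the cube of radius $\lceil L\rceil$ around $a$. By \eqref{resolvent}, \eqref{apriori} and the Cauchy--Schwarz inequality,
\[
\E|G(a,a+\zeta)-G_{\Lambda_a}(a,a+\zeta)|^{1/4}\le e^{-cL}
\]
for large $R$. Also $e^{m|\zeta|}\le R^{O(1)}$. So, except with probability $e^{-cL}$, the numbers $\hG(a,a+\zeta)$ and $\hG_{\Lambda_a}(a,a+\zeta)$ differ by at most $1$ for all $|a|\le2R^2$. In that case a marked site satisfies the local event
\[
\mathcal M_a=\{\hG_{\Lambda_a}(a,a+\zeta)>e^t/8\}.
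\]
By Markov's inequality, \eqref{sub} and the choice of $K$,
\[
\Prob(\mathcal M_a)\le Ce^{-st}\hu_s(\zeta)+e^{-cL}\le R^{-2d-2}.
\]
Split the sites into at most $CL^d$ classes so that the events $\mathcal M_a$ in each class are independent. A class contains at most $CR^{2d}$ sites. The probability that at least $\log R$ of its events occur is at most $(CR^{-2})^{\log R}$. Hence $N_0=CL^d\log R$ satisfies $\Prob(N>N_0)\le e^{-cL}$. By H\"older's inequality,
\[
\E[\hG(0,x)^sN]\le N_0\hu_s(x)+CR^{2d}e^{-c'L}\hu_{s'}(x)^{s/s'} .
\]
Sum over $x$ and use \eqref{sums} and \eqref{chi}.
\end{proof}

\subsection{The case $s_c<1$}

Let $\varepsilon>0$ be small, and put $s=s_c-\varepsilon\ge s_1$ and $p=s_c+\varepsilon<1$. In this subsection the unprimed constants are uniform for $s\in[s_1,s_c]$ and $m\in[m_*/2,m_*]$. In particular they do not depend on $\varepsilon$.

We first find the configuration to be inserted. Fix $p_1\in(s_c,p)$ and then $m'\in(m_{p_1}(\theta),m_*)$. The function $u_{p_1}(\zeta)e^{p_1m'\theta\cdot\zeta}$ is unbounded. By \eqref{crude}, it can be large only where $\theta\cdot\zeta$ is at least a fixed multiple of $|\zeta|$. So there are $\eta>0$ and infinitely many $\zeta$ with $\theta\cdot\zeta>0$ for which
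\[
X=e^{m_*\theta\cdot\zeta}|G(0,\zeta)|\quad\text{satisfies}\quad \E X^{p_1}\ge e^{\eta|\zeta|}.
\]
If such a $\zeta$ is large, there is $t\ge\eta|\zeta|/2$ with $\Prob(X>e^t)\ge e^{-pt}$. Indeed, otherwise $\E X^{p_1}\le e^{\eta|\zeta|/2}+p_1/(p-p_1)$.

Define $R$ by $t=K\log R$, and let $R\to\infty$ along this sequence. Then $|\zeta|=O(\log R)$. With the tilt $m=m_*-1/R$ we have $\hG(0,\zeta)\ge X/2$, and so
\begin{equation}\label{defect}
\E\big[\hG(0,\zeta)^s;\ \hG(0,\zeta)>e^t/2\big]\ge\tfrac12e^{-2\varepsilon t}.
\end{equation}

For $y,y'\in Y$, apply Proposition \ref{glue} to the three vectors $(y,\zeta,y')$, with a value $D=O(\log R)$ chosen below. The endpoint is $x=y+y'+\zeta+2z_D$. On $\mathcal G\cap\{X_2>e^t/2\}$, the site $a_2=y+z_D$ is marked. By \eqref{defect} and independence,
\[
\E\big[\hG(0,x)^s;\ a_2\text{ is marked}\big]\ge e^{-CD}\Big(\tfrac12e^{-2\varepsilon t}\hu_s(y)\hu_s(y')-\Err\Big).
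\]
The map $(y,y')\mapsto(x,a_2)$ is injective, and $|a_2|\le2R^2$. So the sum of the left side over $y,y'\in Y$ is bounded by Lemma \ref{marks}. By \eqref{sub}, both $\bar u(\zeta)$ and $\hu_{s'}(\zeta)$ are at most $R^{o(1)}$. Using \eqref{sums} on the right side, we get
\[
R^{o(1)}\chi\ge e^{-CD}\Big(\tfrac18e^{-2\varepsilon t}\chi^2-R^{o(1)}e^{-cD}\chi^2-R^{C'}e^{-c'L}\Big).
\]
Choose $D=3\varepsilon t/c$, with $c$ the constant in this display. The two negative terms are then negligible, and
\[
\chi\le R^{CK\varepsilon+o(1)} .
\]
Since $C$ and $K$ do not depend on $\varepsilon$, this contradicts \eqref{chi} when $\varepsilon$ is small.

\subsection{The case $s_c=1$}

We now use (H2), on which constants may also depend. The following lemma says that a resonance can be created near any site. The quantities $\Sigma_z$ and $g_z$ are those of \eqref{rankone} with $\Lambda=\Z^d$.

\begin{lemma}\label{res}
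There are a cube $B$ centred at $0$ and $c_1>0$ such that for every weight $\Phi$, every patchwork and every $y$,
\[
\E\big[\Phi;\ \Sigma_z\in J\text{ for some }z\in y+B\big]\ge c_1\E\Phi .
\]
They can be chosen uniformly for $E$ in a compact subset of $(v_--2d,v_++2d)$.
\end{lemma}

\begin{proof}
We may take $y=0$. Choose $\delta>0$ such that $(E-v_++\delta,\,E-v_--\delta)$ is non-empty and meets $(-2d,2d)$. A positive fraction of the eigenvalues of $H_0$ restricted to a large cube lie in this interval. Fix $B$ so that their number exceeds $2|\partial B|$, where $\partial B$ is the inner boundary.

Fix the potential outside $B$. By the Schur complement formula, the restriction of $G$ to $B\times B$ is the inverse of $H_B-E-\Xi$. Here $\Xi$ is real and symmetric, is supported on $\partial B\times\partial B$, and does not depend on the potential in $B$.

Let $\omega'$ and $\omega''$ be independent and uniform on $[v_-,v_-+\delta]^B$ and $[v_+-\delta,v_+]^B$. Since $\Xi$ has rank at most $|\partial B|$, the matrix $H_B-E-\Xi$ has more negative eigenvalues at $\omega'$ than at $\omega''$. Move from $\omega'$ to $\omega''$ one coordinate at a time, in a fixed order. The matrix becomes singular while some coordinate $z$ moves within $J$. Its determinant is $\omega_z-\Sigma_z$ times a minor which is a.s.\ non-zero. So $\Sigma_z\in J$ for the current values of the other coordinates.

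By (H2), these values have a bounded density with respect to their law under $\Prob$. Therefore $\sum_{z\in B}\E_B\mathbf 1_{\{\Sigma_z\in J\}}\ge c$. The event in the lemma thus has conditional probability at least some $c_2>0$.

By Lemma \ref{few}(iii), used with a negative and with a positive exponent, $\Phi\ge c\,\E_B\Phi$ except with conditional probability $c_2/2$. The lemma follows.
\end{proof}

Next we tune $\omega_z$. Suppose that $\Sigma_z\in J$ and that $t$ is large. For one choice of sign, $\omega_z=\Sigma_z\pm\tau e^{-t}$ lies in $J$ for all $\tau\in(0,1]$, and then $|G(z,z)|\ge e^t$. By \eqref{rankone}, the values of $G(0,x)$ at $\tau\le1/4$ and at $\tau\ge1/2$ differ by at least $2e^t|g_z(0)g_z(x)|$. Hence $|G(0,x)|\ge e^t|g_z(0)g_z(x)|$ on at least one of these two ranges of $\tau$. Consequently
\begin{equation}\label{tune}
\E\big[|G(0,x)|^s;\ |G(z,z)|\ge e^t\big]\ge c\,e^{-(1-s)t}\,\E\big[|g_z(0)g_z(x)|^s;\ \Sigma_z\in J\big].
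\end{equation}

Fix $s\in[s_1,1)$ with $(1-s)K<1/2$. Take $\zeta=0$ and $D=\sqrt{\log R}$. For $y,y'\in Y$, apply Proposition \ref{glue} to $(y,y')$, with endpoint $x=y+y'+z_D$. By Lemma \ref{weights}(c), outside mass $2|B|e^{-D}\E\Phi$, every $z\in y+B$ satisfies
\[
|G(0,z)|\ge e^{-CD}|G(0,y)||G(z,z)|,\qquad |G(z,x)|\ge e^{-CD}|G(z,z)||G(a_2,x)| .
\]
If $\mathcal G$ also holds, then $e^{m\theta\cdot x}|g_z(0)g_z(x)|\ge e^{-CD}X_1X_2$. Lemma \ref{res} and \eqref{tune} now give, for large $R$,
\[
\sum_{z\in y+B}\E\big[\hG(0,x)^s;\ z\text{ is marked}\big]\ge e^{-(1-s)t-CD}\Big(\frac{c_1}2\hu_s(y)\hu_s(y')-\Err\Big).
\]
Sum over $y,y'\in Y$. Each pair $(x,z)$ occurs at most $|B|$ times. Since $L^Ce^{-cD}\to0$, \eqref{sums} shows that the errors add up to $o(\chi^2)$. Lemma \ref{marks} gives
\[
R^{o(1)}\chi\ge R^{-1/2-o(1)}\chi^2,
\]
which again contradicts \eqref{chi}. This proves \eqref{goal} and Theorem \ref{main}. \qed

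\section{From Green functions to eigenfunctions: proof of Theorem \ref{eig}}

We now display the dependence on $E$. By Theorem \ref{main} and the continuity in Proposition \ref{exist}, there is $\delta>0$ such that
\begin{equation}\label{unif}
\gamma^E_{1/3}(x)\ge\gamma^E_{2/3}(x)+5\delta|x|\qquad\text{for all }E\in I,\ x\in\R^d .
\end{equation}
We use two classical facts.
\begin{itemize}
\item Under (H3) on $I$, the spectrum in $I$ is a.s.\ pure point \cite{SW,AM} and simple \cite{Si94}.
\item Let $\mu_z$ be the spectral measure of $H$ at the site $z$. With the potential fixed off $z$, the measure $\int\mu_z(\cdot)\,d\omega_z$ is Lebesgue measure \cite{SW}.
\end{itemize}

\subsection{Upper bound on the eigenfunctions}

Fix $z$. For each $E\in I$, Markov's inequality and the Borel--Cantelli lemma show that a.s.
\begin{equation}\label{gdecay}
|g_z(x;E)|\le e^{-\gamma^E_{1/3}(x)+\delta|x|}\qquad\text{for all large }|x| .
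\end{equation}
Also $(H-E)g_z=(\omega_z-\Sigma_z(E))\mathbf 1_{\{z\}}$. These properties do not depend on the value of $\omega_z$. By Fubini's theorem and the second fact, a.s.\ they hold at every atom of $\mu_z$ in $I$.

Let $\psi$ be an eigenfunction with eigenvalue $E\in I$ and $\psi(z)\ne0$. Pairing $\psi$ with $(H-E)g_z$ shows that $\omega_z=\Sigma_z(E)$. By simplicity,
\begin{equation}\label{psi}
\psi=\psi(z)\,g_z(\cdot\,;E).
\end{equation}
Since $z$ is arbitrary, every eigenfunction with eigenvalue in $I$ obeys \eqref{gdecay} up to a constant factor.

\subsection{Lower bound on the correlator}

By \eqref{psi}, for each $z$,
\[
\sum_{E_j\in I}|\psi_j(0)\psi_j(x)|\ge\int_I|g_z(0;E)g_z(x;E)|\,\mu_z(dE).
\]
Integrate against $\rho(\omega_z)\,d\omega_z$, using the second fact and $\omega_z=\Sigma_z(E)$. Then average over $z$ in the cube $B$ of Lemma \ref{res}. This gives
\begin{equation}\label{Qlow}
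Q_I(x)\ge c\int_I\sum_{z\in B}\E\big[|g_z(0)g_z(x)|;\ \Sigma_z\in J\big]\,dE .
\end{equation}

Take $s=2/3$, $\Phi=|G(0,x)|^s$ and a large constant $D$. By Lemma \ref{weights}(c), outside mass $2|B|e^{-D}\E\Phi$, every $z\in B$ satisfies
\[
|g_z(x)|\ge e^{-CD}|G(0,x)|,\qquad |g_z(0)|\ge e^{-CD}|G(0,0)| .
\]
Moreover $|G(0,0)|=|\omega_0-\Sigma_0|^{-1}\ge e^{-D}$ outside mass $Ce^{-cD}\E\Phi$, by \eqref{apriori} and Lemma \ref{weights}(a). Choose $D$ so that the discarded mass is at most $c_1\E\Phi/2$. Lemma \ref{res} then gives
\[
\sum_{z\in B}\E\big[|g_z(0)g_z(x)|^s;\ \Sigma_z\in J\big]\ge c\,u_s(x).
\]
By Jensen's inequality and \eqref{Qlow},
\[
Q_I(x)\ge c\int_Iu_{2/3}(x;E)^{3/2}\,dE .
\]

Fix any $E_0\in I$. By continuity, $\gamma_{2/3}^E\le\gamma_{2/3}^{E_0}+\delta|\cdot|$ for $E$ in a neighbourhood of $E_0$ in $I$. On a subset of positive measure of that neighbourhood, the error $o(|x|)$ in Proposition \ref{exist} is at most $\delta|x|$ beyond a common radius. So there is $c(E_0)>0$ such that
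\[
Q_I(x)\ge c(E_0)\,e^{-\gamma^{E_0}_{2/3}(x)-2\delta|x|}\qquad\text{for all large }|x| .
\]
This non-random bound holds for every $E_0\in I$, in particular for the eigenvalue of $\psi$. Together with \eqref{gdecay}, \eqref{psi} and \eqref{unif}, it gives $|\psi(x)|=O(e^{-2\delta|x|})\,Q_I(x)$, which proves Theorem \ref{eig}. \qed

\end{document}
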